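\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bD}{\mathbf D}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ssupp}{\operatorname{sing\,supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[The electron density and the potential]{The electron density is exactly two derivatives smoother than the potential}
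\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider any eigenfunction of $N$ interacting electrons in a general external potential. We prove that its density is locally two derivatives smoother than the potential, and is smooth or analytic wherever the potential is. Where the density is positive, all these implications can be reversed. At its zeros the converse can fail.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Results.}

We study $N$ electrons in an external potential $v$, with Hamiltonian
\begin{equation}\label{H}
H=\sum_{j=1}^N\big(-\Delta_j+v(x_j)\big)+\sum_{1\le i<j\le N}\frac{\kappa}{|x_i-x_j|},\qquad \kappa\ge0,
\end{equation}
where $x_j\in\R^3$. A molecule with fixed nuclei corresponds to $\kappa=1$ and
\begin{equation}\label{mol}
v(x)=-\sum_l\frac{Z_l}{|x-R_l|}.
\end{equation}
In general we call $v$ \emph{admissible} if $v=v_1+v_2$, where $0\le v_1\in L^1_\loc(\R^3)$ and $v_2$ is a real distribution such that
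\begin{equation}\label{adm}
-(1-c)\|\nabla g\|_2^2-C\|g\|_2^2\le v_2(|g|^2)\le C\|g\|_{W^{1,2}}^2
\end{equation}
for some $c\in(0,1)$, $C>0$ and all $g\in C_c^\infty(\R^3)$. This includes $L^{3/2}+L^\infty$, the Kato class, confining potentials, delta shells, and $-\beta|x|^{-2}$ with $\beta<1/4$.

The form $h[g]=\|\nabla g\|_2^2+v(|g|^2)$ is closed and bounded below on $W^{1,2}\cap L^2(v_1dx)$, and so defines a selfadjoint operator $h=-\Delta+v$. By Hardy's inequality and the Kato--Rellich theorem, $H$ is selfadjoint on $\cD(H)=\bigcap_j\cD(h_j)$, where $h_j$ is $h$ acting on $x_j$.

By an eigenfunction we mean a non-zero solution $\psi\in\cD(H)$ of
\[
H\psi=E\psi .
\]
It may take values in a separable Hilbert space $\cK$, which accounts for spin and for mixtures of degenerate states. No permutation symmetry or decay is required, and $E$ may be an embedded eigenvalue. Let $\psi_j(x)$ be $\psi$ with $x_j=x$, and let $\psi_{i,j}(x,x')$ be $\psi$ with $x_i=x$, $x_j=x'$. The density, the pair density and the density matrix are
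\begin{gather*}
\rho(x)=\sum_j\int|\psi_j(x)|_\cK^2,\qquad
\rho_2(x,x')=\sum_{i\ne j}\int|\psi_{i,j}(x,x')|_\cK^2,\\
\gamma_1(x,x')=\sum_j\int\big(\psi_j(x),\psi_j(x')\big)_\cK,
\end{gather*}
with integration over all remaining variables. We also put $n(x)=\rho_2(x,x)$, defined by the traces of $\psi$ on $\{x_i=x_j\}$, and write $D$ for the diagonal of $\R^3\times\R^3$.

For exponentially decaying eigenfunctions of molecules, Fournais, M.~and T.~Hoffmann-Ostenhof and \O stergaard S\o rensen \cite{FHHS1} proved that $\rho$ is smooth away from the nuclei. They later obtained real analyticity \cite{FHHS2}. Jecko \cite{Je} gave another proof, which allows an additional analytic external potential. Analyticity of the other reduced quantities away from collisions is due to Hearnshaw and Sobolev \cite{HS} and to Jecko and No\^us \cite{JN}; see also \cite{LLO} for analytic data on the torus. The growth of the derivatives of $\rho$ near a nucleus, and their decay at infinity, are controlled in \cite{FS}. For non-interacting particles on a closed manifold, a global gain of two derivatives and the local inversion of the map $v\mapsto\rho$ are treated in \cite{KSI}.

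For interacting electrons, these results start from a potential that is smooth away from a few points, and deduce that $\rho$ is smooth there. We show that there is in fact a local equivalence, which holds for every admissible potential and also at finite regularity. Let $(\cX,\cY)$ be one of the following pairs of local regularity classes, with $k$ an integer:
\begin{align}
&(W^{k,p}_\loc,\,W^{k+2,p}_\loc),&& k\ge-1,\quad 1<p<\infty,\quad (k+2)p>3,\label{pair1}\\
&(C^{k,\alpha},\,C^{k+2,\alpha}),&& k\ge0,\quad 0<\alpha<1,\label{pair2}\\
&(C^\infty,C^\infty)\ \text{ or }\ (G^s,G^s),&& s\ge1.\label{pair3}
\end{align}
Here $G^s$ is the Gevrey class, given by local bounds $|\partial^\beta w|\le C^{|\beta|+1}|\beta|!^s$. Thus $G^1$ is the class of real analytic functions.

Our main result is the following.

\begin{thm}\label{main}
Let $v$ be admissible, let $\psi$ be an eigenfunction of $H$, and let $\Omega\subset\R^3$ be open.
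\begin{enumerate}
\item[(i)] If $v\in\cX(\Omega)$, then $\rho\in\cY(\Omega)$. For the pairs \eqref{pair3} one also has $n\in\cY(\Omega)$ and $\rho_2,\gamma_1\in\cY(\Omega^2\setminus D)$.
\item[(ii)] If $\rho\in\cY(\Omega)$ and $\rho>0$ in $\Omega$, then $v\in\cX(\Omega)$.
\end{enumerate}
\end{thm}

Hence $\ssupp\rho=\ssupp v$ in every open set where $\rho$ is continuous and positive, and the analytic singular supports agree there as well. For the potential \eqref{mol}, part (i) recovers the smoothness and analyticity quoted above. What is new is the generality of $v$, the finite regularity classes and, above all, part (ii).

The next theorem says how the singularities of $v$ are read off from $\rho$.

\begin{thm}\label{structure}
Let $v$ be admissible and let $\psi$ be an eigenfunction of $H$. Suppose that $\rho\in W^{m,p}_\loc(\Omega)$ for an integer $m\ge1$ and some $3<p<\infty$, and that $\rho>0$ in $\Omega$. Then
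\begin{equation}\label{mu}
\mu:=\frac{\Delta\sqrt\rho}{\sqrt\rho}-v\ \in\ W^{m,p}_\loc(\Omega).
\end{equation}
\end{thm}

Each of the two terms in \eqref{mu} has in general only $m-2$ derivatives. So the two leading orders of the singularities of $v$ depend on $\rho$ alone, and not on $N$, the interaction, the statistics or the state. The function $\mu$ is, up to a constant, the effective potential in the equation for $\sqrt\rho$ that appears in \cite{HO,LPS}. For molecules we obtain:

\begin{cor}\label{cor}
Let $\rho$ be the density of a molecular eigenfunction, with $v$ as in \eqref{mol}. Suppose that in an open set $\Omega\subset\{\rho>0\}$ it is also the density of an eigenfunction of another operator \eqref{H}, with any $N$ and $\kappa$ and an admissible potential $\tilde v$. Then $\tilde v-v$ is real analytic in $\Omega$ away from the nuclei, and belongs to $C^{0,\alpha}(\Omega)$ for all $\alpha<1$.
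\end{cor}

For $\kappa=0$ this applies to every admissible Kohn--Sham potential of a molecule. We make no claim about the existence of such a potential, which can fail in $L^{3/2}+L^\infty$ \cite{OA}.

One would like to remove the positivity in Theorem~\ref{main}(ii), and to gain more derivatives in Theorem~\ref{structure}. Neither is possible in general.

\begin{prop}\label{sharp}
\textup{(a)} For $N=1$ there are a bounded potential $v$ and a complex eigenfunction such that, near the origin, $\rho$ is real analytic but $v$ is not Lipschitz.

\textup{(b)} Let $N=2$, $\kappa=0$ and $v(x)=|x|^2+w(t)$, where $t$ is the first coordinate of $x$ and $w$ is any bounded real function. For the ground state among antisymmetric functions that are Gaussian in the other coordinates, and for all $m\ge1$ and $3<p<\infty$, one has $\mu\in W^{m,p}_\loc(\R^3)$ only if $\rho\in W^{m,p}_\loc(\R^3)$.
\end{prop}

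\begin{remark}
Positivity is automatic for the absolute ground state in a Kato class potential, since that state is continuous and positive \cite{Si}. We do not decide whether positivity can be omitted from (ii) for the pairs \eqref{pair3} when $N\ge2$ and $\kappa>0$.
\end{remark}

\begin{remark}
Part (i) fails at the borderline $(k+2)p=3$. Let $N=1$, and let $\psi>0$ be smooth off the origin, equal to $-\log|x|$ near $0$ and to $e^{-|x|}$ near infinity. Then $v=\Delta\psi/\psi\in L^{3/2}+L^\infty\subset W^{-1,3}_\loc$, but $\rho\notin W^{1,3}_\loc\supset W^{2,3/2}_\loc$.

Part (ii) fails if the lower bound in \eqref{adm} is dropped. The vector $\psi=x|x|^{-1}e^{-|x|^2/2}\in W^{1,2}$ solves $(-\Delta+|x|^2-2|x|^{-2})\psi=3\psi$, and its density is Gaussian.

Finally, the diagonal is excluded also for $\gamma_1$, unlike in \cite{FHHS1}, because of the fifth order cusp found later by Cioslowski \cite{Ci}.
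\end{remark}

\section{Regularity of eigenfunctions under local translations.}

We combine two known devices. One is to divide $\psi$ by a factor that absorbs the potential, as is done for nuclei in \cite{FHHS1,FHHS3}. The other is Hunziker's local translation \cite{Hu}, applied to densities in \cite{Je}. The additional step is to treat the translated factor as an independent variable in a Banach space. This produces a differential equation in the translation parameter, which can be used in both directions. It is related to the parameter trick for parabolic equations \cite{An}.

We first fix notation. Adding a constant to $v$, we assume $h\ge0$, and we put $\lambda=E+1$. We replace $\psi$ by the vector of all its $N!$ permutations, divided by $\sqrt{(N-1)!}$, and enlarge $\cK$ accordingly. The original $\rho$ and $\gamma_1$ are then given by the term $j=1$ alone, and $\rho_2$ by $N-1$ times the term $(i,j)=(1,2)$.

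Let $H_M$ be the operator \eqref{H} for $M$ electrons on $\cH_M=L^2(\R^{3M};\cK)$, with $H_0=0$. We regard functions on $\R^{3N}$ as functions of $x=x_1$ with values in $\cH=\cH_{N-1}$. The norm of $\cH$ is $|\cdot|$, the real part of its scalar product is $\la\cdot,\cdot\ra$, and $\nabla$, $\Delta$, $h$ act on $x$. With
\[
A=H_{N-1}+1,\qquad W(x)=\sum_{j\ge2}\frac\kappa{|x-x_j|},
\]
we have
\begin{equation}\label{eq}
\rho=|\psi|^2,\qquad (h+A+W)\psi=\lambda\psi .
\end{equation}
By Hardy's inequality and \eqref{adm}, uniformly in $x$,
\begin{equation}\label{hardy}
\big||x-x_j|^{-1}\Phi\big|\le C|A^{1/2}\Phi|,\qquad \Phi\in\cD(A^{1/2}),\quad j\ge2 .
\end{equation}

For $2\le q<\infty$ let $\cL_q=(L^2\cap L^q)(\R^3;\cH)$ and
\[
\cE_q=\big\{\Phi\ \big|\ A^{1-|\beta|/2}\partial^\beta\Phi\in\cL_q\text{ for }|\beta|\le2\big\}.
\]
Plancherel's theorem gives $\cE_2=W^{2,2}(\R^3;\cH)\cap L^2(\R^3;\cD(A))$. Sobolev's inequality gives, with norm bounds,
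\begin{equation}\label{sob}
\begin{aligned}
\Phi\in\cE_2&\ \Rightarrow\ \Phi\in L^\infty\ \text{ and }\ \nabla\Phi,\,A^{1/2}\Phi\in\cL_6,\\
\Phi\in\cE_q,\ q>3&\ \Rightarrow\ \nabla\Phi,\,A^{1/2}\Phi\in L^\infty .
\end{aligned}
\end{equation}
We need the following form of elliptic regularity.

\begin{prop}\label{mikhlin}
The operator $-\Delta+A:\cE_q\to\cL_q$ is an isomorphism.
\end{prop}

\begin{proof}
Mikhlin's theorem for Hilbert spaces \cite[Theorem 6.1.6]{BL} states that an operator-valued symbol with $\|\partial^\gamma M(\xi)\|\le C_\gamma|\xi|^{-|\gamma|}$ for all $\gamma$ is a bounded Fourier multiplier on $L^q(\R^3;\cH)$ for $1<q<\infty$. By the spectral theorem this applies to $\xi^\beta A^{1-|\beta|/2}(|\xi|^2+A)^{-1}$ for $|\beta|\le2$, since $\xi^\beta t^{2-|\beta|}(|\xi|^2+t^2)^{-1}$ is homogeneous of degree $0$ in $(\xi,t)$.
\end{proof}

For the rest of this section we assume
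\[
v\in W^{-1,p}_\loc(\Omega),\qquad 3<p<\infty .
\]
Near any $x_0\in\Omega$ there is then a solution of
\begin{equation}\label{f}
\Delta f=vf,\qquad f=e^F,\quad F\in W^{1,p}\text{ real}.
\end{equation}
Indeed, $v$ is locally the divergence of an $L^p$ vector field. Truncating this field to a small ball gives a distribution $\tilde v$ that equals $v$ near $x_0$ and is small in $W^{-1,p}$. Since $W^{1,p}$ multiplies $W^{-1,p}$, a Neumann series solves $\Delta f=\tilde vf$ in $B(x_0,1)$ with $f-1$ small in $W^{1,p}_0$, and hence uniformly small.

Let $\omega\Subset\Omega$ be a ball around $x_0$ on which \eqref{f} holds, or a union of two disjoint balls of this kind. Put
\[
L=-\Delta-2b\cdot\nabla,\qquad b=1_\omega\nabla F .
\]
We have $\|bw\|_2\le C\|b\|_p\|w\|_{W^{1,2}}$ and
\begin{equation}\label{drift}
\|b\cdot\nabla\Phi\|_q\le C_q\|b\|_p\|\Phi\|_{W^{2,q}},\qquad 2\le q\le p .
\end{equation}
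Shrinking $\omega$ makes $\|b\|_p$ small. We may therefore assume that
\begin{equation}\label{iso}
L+A:\cE_q\to\cL_q\ \text{ is an isomorphism for }q=2,\ \min\{p,6\},\ p,
\end{equation}
and that the scalar operator $L+1$ is an isomorphism $W^{2,2}\to L^2$ and is injective on $W^{1,2}$.

\begin{lemma}\label{onebody}
For $\zeta\in C_c^\infty(\omega)$ the map $g\mapsto\zeta g/f$ is bounded from $\cD(h)$ to $W^{2,2}$, and $hg=fL(g/f)$ in $\omega$. Conversely, if $w\in W^{2,2}$ has compact support in $\omega$, then $fw\in\cD(h)$ and $h(fw)=fLw$.
\end{lemma}

\begin{proof}
It suffices to treat real functions. For test functions $g$ supported in $\omega$ we have $|v(g^2)|\le C\|g^2\|_{W^{1,3/2}}\le C\|g\|^2_{W^{1,2}}$. So $W^{1,2}_0(\omega)$ lies in the form domain, and the form is continuous on it. For $w,\xi\in C_c^\infty(\omega)$,
\[
\nabla(fw)\cdot\nabla(\xi/f)=\nabla w\cdot\nabla\xi-2(b\cdot\nabla w)\xi+\nabla f\cdot\nabla(w\xi/f).
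\]
By \eqref{f} the last term has integral $-v(w\xi)$. Thus
\[
h[fw,\xi/f]=\int\big(\nabla w\cdot\nabla\xi-2(b\cdot\nabla w)\xi\big).
\]
This extends to $w,\xi\in W^{1,2}_0(\omega)$, because $f^{\pm1}$ multiply this space. As the form is local, the converse assertion follows.

The same identity shows that for $g\in\cD(h)$ the function $w=g/f$ solves $Lw=hg/f$ weakly in $\omega$. Then $(L+1)(\zeta w)$ is bounded in $L^2$ by the graph norm of $g$. The two properties of $L+1$ stated above give the required bound for $\zeta w$ in $W^{2,2}$.
\end{proof}

The lemma applies componentwise to vector-valued functions. We make the Ansatz $\psi=fV$ for $x\in\omega$. Then $V$ is locally in $\cE_2$, and
\begin{equation}\label{V}
(L+A+W)V=\lambda V\quad\text{in }\omega .
\end{equation}
We shall study the scalar functions
\begin{equation}\label{sigma}
\begin{aligned}
\sigma&=\rho/f^2=|V|^2,\\
\tau&=-\tfrac12L\sigma=|\nabla V|^2+|A^{1/2}V|^2+\la V,(W-\lambda)V\ra .
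\end{aligned}
\end{equation}
Differentiating $\tau$, and eliminating $AV$ by \eqref{V}, we get
\begin{equation}\label{virial}
\partial_i\tau=2\la\nabla\partial_iV,\nabla V\ra-2\la\partial_iV,LV\ra+\la V,(\partial_iW)V\ra .
\end{equation}
All terms are locally integrable by \eqref{hardy}. This is a form of the differential virial identity \cite{HM}.

Next let $X_1,\dots,X_d$ be smooth vector fields supported in a compact set $K\subset\omega$. For small $a\in\R^d$ the map
\[
\phi_a(x)=x+\sum_ia_iX_i(x)
\]
is a diffeomorphism of $\R^3$ that is the identity off $K$. Let $W^{1,p}_K$ be the space of real $W^{1,p}$ functions supported in $K$, and put
\begin{gather*}
\varphi_a=F\circ\phi_a-F\in W^{1,p}_K,\qquad
\psi_a=\psi\big(\phi_a(x_1),\dots,\phi_a(x_N)\big)\in\cH_N,\\
y(a)=(\varphi_a,\psi_a).
\end{gather*}
The map $a\mapsto\varphi_a$ is continuous. The map $a\mapsto\psi_a$ is $C^1$, because $\psi\in W^{1,2}(\R^{3N};\cK)$. Our regularity result on $\psi$ is as follows.

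\begin{lemma}\label{key}
There are real analytic maps $\mathcal B_i$, $\mathcal S$, $\mathcal T$, defined near $(0,y(0))$ in $\R^d\times W^{1,p}_K\times\cH_N$, with values in $\cH_N$, $W^{2,p}(\R^3)$ and $L^p(\R^3;\R^3)$ respectively, such that for small $a$
\begin{equation}\label{ode}
\partial_{a_i}\psi_a=\mathcal B_i(a,y(a)),
\end{equation}
and, on a fixed neighbourhood of $K$,
\begin{equation}\label{ST}
\sigma\circ\phi_a=\mathcal S(a,y(a)),\qquad(\nabla\tau)\circ\phi_a=\mathcal T(a,y(a)).
\end{equation}
\end{lemma}

\begin{proof}
Throughout, $(a,\varphi)$ ranges over a small neighbourhood of the origin in $\R^d\times W^{1,p}_K$.

\emph{Step 1: the translated operator.} Let $\nabla^a=(\phi_a')^{-T}\nabla$, with components $\partial_i^a$, so that $(\nabla g)\circ\phi_a=\nabla^a(g\circ\phi_a)$. Define on $\omega$
\[
P=P(a,\varphi)=-\nabla^a\cdot\nabla^a-2\nabla^a(F+\varphi)\cdot\nabla^a-L .
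\]
The coefficients of $P$ vanish off $K$, and $P(0,0)=0$. Those of second order are analytic in $(a,\varphi)$ with values in $L^\infty$, and those of first order are analytic with values in $L^p$. As in \eqref{drift}, $P$ is analytic as an operator $W^{2,q}\to L^q$ for $2\le q\le p$. By Lemma~\ref{onebody}, $fPf^{-1}$ is analytic as an operator $\cD(h)\to L^2$.

Let $G$ be real analytic on $\R^3\setminus\{0\}$ and homogeneous of degree $-\ell$. Then
\begin{equation}\label{hom}
|x-x'|^\ell\,G\big(\phi_a(x)-\phi_a(x')\big)
=G\Big(\frac{x-x'}{|x-x'|}+\sum_ia_i\frac{X_i(x)-X_i(x')}{|x-x'|}\Big)
\end{equation}
is analytic in $a$ with values in $L^\infty(\R^6)$, because the $X_i$ are Lipschitz. With Hardy's inequality it follows that
\[
S_M(a,\varphi)=\sum_{j\le M}(fPf^{-1})_j+\sum_{i<j\le M}\Big(\frac\kappa{|\phi_a(x_i)-\phi_a(x_j)|}-\frac\kappa{|x_i-x_j|}\Big)
\]
is analytic as an operator $\cD(H_M)\to\cH_M$, and $S_M(0,0)=0$. Therefore
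\[
\cR=\cR(a,\varphi)=\lambda\big(H+1+S_N(a,\varphi)\big)^{-1}:\cH_N\to\cD(H)
\]
exists and is analytic.

Put $t_ag=e^{-\varphi_a}\,g\circ\phi_a$. Then $t_ag=g$ off $K$, and $t_ag/f=(g/f)\circ\phi_a$ in $\omega$. For $g\in\cD(h)$, the difference $t_ag-g$ is thus $f$ times a $W^{2,2}$ function supported in $K$. By Lemma~\ref{onebody} and the chain rule, $t_a$ is bounded on $\cD(h)$ and
\[
t_ah=\big(h+fP(a,\varphi_a)f^{-1}\big)t_a .
\]
Since $t_a$ is also bounded on $L^2$, the operator $T_a=t_a^{\otimes N}$ preserves $\cD(H)$, and $T_aH=(H+S_N(a,\varphi_a))T_a$. Writing $m_\varphi=\prod_je^{\varphi(x_j)}$, we obtain
\begin{equation}\label{fix}
T_a\psi=m_{-\varphi_a}\psi_a,\qquad T_a\psi=\cR(a,\varphi_a)T_a\psi .
\end{equation}
Multiplication by $m_\varphi$ is analytic in $\varphi$, both on $\cH_N$ and on $W^{1,2}(\R^{3N};\cK)$. As $\partial_{a_i}\psi_a=\sum_jX_i(x_j)\cdot\nabla_j^a\psi_a$, equation \eqref{ode} holds with
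\[
\mathcal B_i(a,\varphi,\Xi)=\sum_jX_i(x_j)\cdot\nabla^a_j\big(m_\varphi\cR\,m_{-\varphi}\Xi\big).
\]

\emph{Step 2: estimates in $\cE_p$.} For $\Xi\in\cH_N$ put $\Phi=f^{-1}\cR^2\Xi$ on $\omega$. We claim that for every $\zeta\in C_c^\infty(\omega)$ and each exponent $q$ in \eqref{iso}, the function $\zeta\Phi$ is analytic in $(a,\varphi,\Xi)$ with values in $\cE_q$.

For $q=2$ this follows from Lemma~\ref{onebody}, which gives the same for $\zeta f^{-1}\cR\Xi$. To pass to the next exponent $q$, we may assume $\zeta=1$ near $K$, so that $\zeta$ commutes with $P$. Let $W_a$ be $W$ with $\phi_a$ applied to all variables, and let $S_{N-1}$ act on $x_2,\dots,x_N$. Then
\[
(L+A+P+S_{N-1})(\zeta\Phi)
=\lambda\zeta f^{-1}\cR\Xi-2\nabla\zeta\cdot\nabla\Phi+(L\zeta)\Phi-\zeta W_a\Phi .
\]
Here $L\zeta\in L^p$. By \eqref{hardy}, \eqref{sob}, \eqref{hom} and the claim for the preceding exponent, the right side is analytic with values in $\cL_q$. By \eqref{iso}, the operator on the left is injective on $\cE_2$ and has an analytic inverse $\cL_q\to\cE_q$. This proves the claim.

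Now fix $\zeta$ equal to $1$ near $K$. By \eqref{fix},
\begin{equation}\label{Va}
V_a:=\zeta f^{-1}T_a\psi=\zeta f^{-1}\cR(a,\varphi_a)^2m_{-\varphi_a}\psi_a .
\end{equation}
So $V_a$ is an analytic function of $(a,y(a))$ with values in $\cE_p$.

\emph{Step 3: the densities.} For $x$ near $K$ we have $V_a(x)=t_a^{\otimes(N-1)}V(\phi_a(x))$. The weight
\[
J(a,\varphi)=\prod_{j\ge2}e^{2\varphi(x_j)}\det\phi_a'(x_j)
\]
is analytic with values in $L^\infty$. We evaluate \eqref{sigma} and \eqref{virial} at $\phi_a(x)$ and change variables in $x_2,\dots,x_N$. With $J$ and $P$ taken at $(a,\varphi_a)$, this gives
\begin{align*}
\sigma\circ\phi_a&=\la V_a,JV_a\ra,\\
(\partial_i\tau)\circ\phi_a&=2\la\nabla^a\partial^a_iV_a,J\nabla^aV_a\ra-2\la\partial_i^aV_a,J(L+P)V_a\ra\\
&\qquad+\la V_a,J(\partial_iW)_aV_a\ra .
\end{align*}
By \eqref{sob}, the first right side is a bounded quadratic map of $V_a\in\cE_p$ into $W^{2,p}$. The second is a bounded quadratic map into $L^p$; for its last term we use \eqref{hardy} and \eqref{hom} with $\ell=2$. Both maps depend analytically on $(a,\varphi)$. Inserting \eqref{Va} defines $\mathcal S$ and $\mathcal T$.
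\end{proof}

For the Gevrey classes we use Cauchy's method of majorants. We say that a smooth map between Banach spaces is \emph{of type $s$} at a point if, for some $C$ and all $k$, its $k$-th derivative at that point has norm at most $C^{k+1}k!^s$. Analytic maps are of type $s$ for all $s\ge1$. By Fa\`a di Bruno's formula, the property is preserved under composition.

\begin{lemma}\label{cauchy}
Let $u$ be a $C^1$ map from a neighbourhood of $0\in\R^d$ into a Banach space, with $\partial_{a_i}u=Y_i(a,u)$ for all $i$. If the $Y_i$ are smooth and of type $s$ at $(0,u(0))$, then $u$ is smooth near $0$ and of type $s$ at $0$.
\end{lemma}

\begin{proof}
Smoothness follows by induction. Adjoining $a$ to $u$, we may assume that the system is autonomous. For a unit vector $e$, let $u_k$ be the Taylor coefficients of $t\mapsto u(te)$ at $0$. Then, uniformly in $e$, we have $\|u_1\|\le C$ and
\[
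(k+1)\|u_{k+1}\|\le\sum_{j\ge1}C^{j+1}j!^{s-1}\sum_{\substack{k_1+\dots+k_j=k\\k_i\ge1}}\ \prod_i\|u_{k_i}\|,\qquad k\ge1.
\]
Since $j!\,k_1!\cdots k_j!\le k!$, the numbers $\|u_k\|/k!^{s-1}$ satisfy the same inequalities with $s=1$. For $k\ge1$ they are therefore bounded by the Taylor coefficients of the analytic solution of $w'=C/(1-Cw)$, $w(0)=0$. So they grow at most geometrically. Polarization gives the bound for mixed derivatives.
\end{proof}

We shall mostly take $\phi_a(x)=x+\chi(x)a$ with $a\in\R^3$, where $\chi\in C_c^\infty(\omega)$ equals $1$ on a given open set $\omega'\Subset\omega$. Then $w\circ\phi_a=w(\cdot+a)$ on $\omega'$. If $a\mapsto w(\cdot+a)$ is $C^k$ with values in a Sobolev space over $\omega'$, its derivatives at $a=0$ are the distributional derivatives of $w$, and these therefore lie in that space. If the map is of type $s$ at $0$, even with values in $L^1(\omega')$, then $w\in G^s(\omega')$ by Sobolev's inequality.

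\begin{lemma}\label{gain}
If $F\in W^{m,p}_\loc(\omega)$ with $m\ge1$, then $\sigma\in W^{m+1,p}_\loc(\omega)$ and $\tau\in W^{m,p}_\loc(\omega)$.
\end{lemma}

\begin{proof}
Take $\phi_a(x)=x+\chi(x)a$. The map $a\mapsto\varphi_a\in W^{1,p}_K$ is $C^{m-1}$, with derivatives $\chi^{|\beta|}(\partial^\beta F)\circ\phi_a$. By \eqref{ode} and induction, $a\mapsto\psi_a$ is $C^m$. By \eqref{ST}, the maps $a\mapsto\sigma(\cdot+a)\in W^{2,p}(\omega')$ and $a\mapsto\nabla\tau(\cdot+a)\in L^p(\omega')$ are $C^{m-1}$. The preceding observation completes the proof.
\end{proof}

\section{The proofs of Theorems~\ref{main} and \ref{structure}}

An admissible potential need not lie in $W^{-1,p}_\loc$ for any $p>3$. Before we can apply Section 2 to the converse, we have to deduce this property from the density.

\begin{remark}
The idea is that $\psi/\sqrt\rho$ solves an equation like that of a harmonic map into the unit sphere of $\cH$, and that \eqref{adm} is a strict stability inequality for this map. The use of stability to prove regularity of sphere-valued maps goes back to Schoen and Uhlenbeck \cite{SU}. See \cite{KS,Vi} for spheres of large and infinite dimension.
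\end{remark}

\begin{lemma}\label{start}
Let $v$ be admissible. If $\rho\in W^{1,p}_\loc(\Omega)$ with $3<p<\infty$, and $\rho>0$ in $\Omega$, then $v\in W^{-1,p}_\loc(\Omega)$.
\end{lemma}

\begin{proof}
By \eqref{adm}, $v\in L^1_\loc+W^{-1,2}_\loc$. So $v$ acts on bounded $W^{1,2}$ functions of compact support. For $\cH$-valued functions $\Phi,\Xi$ of this kind, the potential term in $h[\Phi,\Xi]$ equals $v(\la\Phi,\Xi\ra)$. This follows by mollifying $\Phi$ and $\Xi$, since the scalar products converge in $W^{1,2}$ and boundedly almost everywhere.

Put $r=\sqrt\rho$ and $u=\psi/r$, so that $|u|=1$. Write $\bD u=(\nabla u,A^{1/2}u)$ and $e=|\bD u|\in L^2_\loc(\Omega)$. For bounded $\theta\in W^{1,2}$ with compact support in $\Omega$ define
\[
\nu(\theta)=\int\big(\lambda\rho\theta-\nabla r\cdot\nabla(r\theta)\big)-v(\rho\theta).
\]
Let $\Xi$ be bounded, with compact support in $\Omega$ and $\bD\Xi\in L^2$. Testing \eqref{eq} with $r\Xi$ gives
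\begin{equation}\label{hm}
\int\rho\big(\la\bD u,\bD\Xi\ra+\la Wu,\Xi\ra\big)=\nu(\la u,\Xi\ra).
\end{equation}
For real bounded $g\in W^{1,2}$ supported in a fixed compact subset of $\Omega$,
\begin{equation}\label{stab}
\begin{aligned}
\nu(g^2)&=\int\rho\big(|\nabla g|^2+\lambda g^2\big)-h[rg]\\
&\le\Big(1-\frac c2\Big)\int\rho|\nabla g|^2+C\|g\|_2^2 .
\end{aligned}
\end{equation}
Here we used \eqref{adm} and the bound $\|g\nabla r\|_2\le\epsilon\|\nabla g\|_2+C_\epsilon\|g\|_2$, which holds because $p>3$.

Fix $0\le\eta\in C_c^\infty(\Omega)$. For small $z\in\R^3$ let a subscript $z$ denote translation in $x$ alone, as in $u_z=u(\cdot+z)$. Put $w=u_z-u$ and $\bar\rho=(\rho+\rho_z)/2$. Norms below are taken over $\supp\eta$. We have $\|w\|_2+\|\rho_z-\rho\|_2\le C|z|$.

Since $|u|=|u_z|=1$, we have $\la u_z,w\ra=-\la u,w\ra=|w|^2/2$. Test \eqref{hm} and its translate with $\eta^2w$, and subtract. The result is
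\begin{multline}\label{diff}
\int\la\rho_z\bD u_z-\rho\bD u,\bD(\eta^2w)\ra+\int\la\rho_zW_zu_z-\rho Wu,\eta^2w\ra\\
=\tfrac12(\nu+\nu_z)(\eta^2|w|^2).
\end{multline}
The point is that no difference of translates of $v$ occurs. By \eqref{stab} with $g=\eta|w|$, the right side is at most
\[
\Big(1-\frac c2\Big)\int\bar\rho\,|\bD(\eta w)|^2+C|z|^2 .
\]
In the first integral in \eqref{diff} we use
\begin{align*}
\rho_z\bD u_z-\rho\bD u&=\bar\rho\,\bD w+\tfrac12(\rho_z-\rho)\bD(u+u_z),\\
\la\bD w,\bD(\eta^2w)\ra&=|\bD(\eta w)|^2-|\nabla\eta|^2|w|^2 .
\end{align*}
In the second we use
\begin{gather*}
\rho_zW_zu_z-\rho Wu=W_z\big((\rho_z-\rho)u_z+\rho w\big)+\rho(W_z-W)u,\\
|W_z-W|\le\kappa|z|\sum_{j\ge2}|x-x_j|^{-1}|x+z-x_j|^{-1}.
\end{gather*}
By \eqref{hardy}, the second integral is thus at most $C|z|\,\|\bD(\eta w)\|_2$ in absolute value. Since $\bar\rho$ is bounded below on $\supp\eta$, we arrive at
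\begin{equation}\label{dq}
\|\bD(\eta w)\|_2\le C|z|+C\|(\rho_z-\rho)(e+e_z)\|_2 .
\end{equation}

Suppose that $e\in L^q_\loc(\Omega)$ with $1/q=1/2-\beta/3$, for some $\beta\in[0,1)$. This is true for $\beta=0$. From $\|\rho_z-\rho\|_p\le C|z|$ and $\|\rho_z-\rho\|_\infty\le C|z|^{1-3/p}$ we get
\[
\|\rho_z-\rho\|_{3/\beta}\le C|z|^{\beta'},\qquad\beta'=\min\{1,\ \beta+1-3/p\}.
\]
H\"older's inequality and \eqref{dq} show that $\|e_z-e\|_2\le C|z|^{\beta'}$ on every compact subset of $\Omega$. Hence $e\in W^{t,2}_\loc$ for all $t<\beta'$. By Sobolev's inequality, the assumption then holds with any $\beta<\beta'$. Iterating, we find $e\in L^q_\loc$ for all $q<6$.

Finally, take $\Xi=\theta u/\rho$ in \eqref{hm}, with $\theta\in C_c^\infty(\Omega)$. As $\la\nabla u,u\ra=0$, this gives
\[
v=\frac{\Delta r}r+\lambda-e^2-\la u,Wu\ra .
\]
The first term lies in $W^{-1,p}_\loc$. The others lie in $L^q_\loc$ for all $q<3$, and hence in $W^{-1,p}_\loc$.
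\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
By Lemma~\ref{start}, Section 2 applies near every point of $\Omega$. In $\omega$ we have
\begin{equation}\label{logs}
2F=\log\rho-\log\sigma .
\end{equation}
Suppose $F\in W^{j,p}_\loc$ with $1\le j<m$. Lemma~\ref{gain} gives $\sigma\in W^{j+1,p}_\loc$, and then \eqref{logs} gives $F\in W^{j+1,p}_\loc$. Hence $F\in W^{m,p}_\loc$. A last application of Lemma~\ref{gain} yields $\sigma\in W^{m+1,p}_\loc$ and $\tau\in W^{m,p}_\loc$. Since $\sqrt\rho=f\sqrt\sigma$, Lemma~\ref{onebody} shows that
\[
\mu=-\frac{L\sqrt\sigma}{\sqrt\sigma}=\frac{\tau-|\nabla\sqrt\sigma|^2}{\sigma}.
\]
This belongs to the algebra $W^{m,p}_\loc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Finite regularity.} Let $(\cX,\cY)$ be one of the pairs \eqref{pair1}, \eqref{pair2}. Then $\cY$ is an algebra of continuous functions, is stable under composition with smooth functions, and multiplies $\cX$. There are an integer $m\ge1$ and an exponent $3<q<\infty$ with
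\begin{equation}\label{sandwich}
\cY\subset W^{m,q}_\loc\subset\cX\subset W^{-1,q}_\loc .
\end{equation}
For \eqref{pair2} take $(m,q)=(k+2,4)$, and for \eqref{pair1} with $p>3$ take $(m,q)=(k+2,p)$. Otherwise take $q$ slightly larger than $3$, with $m=k+1$ if $3/2<p\le3$ and $m=k$ if $p\le3/2$. The condition $(k+2)p>3$ ensures that $m\ge1$.

We also use a standard fact about scalar equations: if $v\in\cX$, then
\begin{equation}\label{scalar}
w\in W^{1,q}_\loc,\quad(-\Delta+v)w\in\cX\quad\Longrightarrow\quad w\in\cY .
\end{equation}
By the $L^p$ and Schauder estimates for $\Delta$, it suffices to check that $vw\in\cX$. For \eqref{pair1} with $k\le0$, this holds because $W^{1,q}$ multiplies $W^{k,p}$. For $k\ge1$ choose $p_1\ge p$ with $p_1>3/2$ and $W^{k,p}_\loc\subset W^{k-1,p_1}_\loc$. By induction on $k$ we have $w\in W^{k+1,p_1}_\loc$, and this space multiplies $W^{k,p}_\loc$. For \eqref{pair2}, the Sobolev case gives $w\in C^{k+1}$, which is enough.

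To prove (i), let $v\in\cX(\Omega)$ and apply Section 2 with the exponent $q$. By \eqref{f} and \eqref{scalar}, $f\in\cY$, so $F\in W^{m,q}_\loc$. Lemmas~\ref{onebody} and \ref{gain} give
\[
(-\Delta+v)(f\sigma)=fL\sigma=-2f\tau\in W^{m,q}_\loc\subset\cX .
\]
Hence $f\sigma\in\cY$ by \eqref{scalar}, and $\rho=f\cdot f\sigma\in\cY$.

To prove (ii), let $\rho\in\cY(\Omega)$ be positive. Then $\Delta\sqrt\rho/\sqrt\rho\in\cX$. By Theorem~\ref{structure} and \eqref{sandwich}, $\mu\in\cX$. So $v\in\cX$.

Letting $k\to\infty$ proves both implications between $v$ and $\rho$ for $C^\infty$.

\emph{The rest of part (i).} Let $v$ be smooth, respectively of class $G^s$, in $\Omega$, and apply Section 2 with $p=4$. By \eqref{f} and elliptic regularity in these classes (see \cite{Fr} for $G^s$), the same is true of $F$. Thus $a\mapsto\varphi_a$ is smooth, respectively of type $s$ at $0$. By \eqref{ode} and Lemma~\ref{cauchy}, so is $a\mapsto\psi_a$, and by \eqref{Va} so is $a\mapsto V_a\in\cE_p$. Taking $\phi_a(x)=x+\chi(x)a$ in \eqref{ST} shows that $\sigma\in\cY$. Hence $\rho=f^2\sigma\in\cY$.

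With the same $\phi_a$ we have, for $x\in\omega'$ and $N\ge2$,
\[
n(x+a)=(N-1)\int|\psi_a(x,x,x_3,\dots,x_N)|_\cK^2\prod_{j\ge3}\det\phi_a'(x_j)\,dx_j .
\]
Here $\psi_a=f(x_1)m_{\varphi_a}V_a$, and the factors in front of $V_a$ are continuous. The trace on $\{x_1=x_2\}$ is bounded from $\cE_2$ to $L^2$, by Sobolev's inequality in $x_1$ with the other variables fixed. So the right side is an analytic function of $(a,y(a))$ with values in $L^1(\omega')$. This gives $n\in\cY$.

Near a point of $\Omega^2\setminus D$, let $\omega$ consist of two disjoint balls around its two components. Take $\phi_a(x)=x+\chi_1(x)a'+\chi_2(x)a''$, where $a=(a',a'')$ and $\chi_i$ is supported in the $i$-th ball and equals $1$ near its centre. For $x,x'$ near the two centres,
\begin{align*}
\gamma_1(x+a',x'+a'')&=\int\big(\psi_a(x,\cdot),\psi_a(x',\cdot)\big)_\cK\prod_{j\ge2}\det\phi_a'(x_j)\,dx_j,\\
\rho_2(x+a',x'+a'')&=(N-1)\int|\psi_a(x,x',\cdot)|_\cK^2\prod_{j\ge3}\det\phi_a'(x_j)\,dx_j .
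\end{align*}
These are analytic functions of $(a,\psi_a)$ with values in $L^1$ of a neighbourhood of the given point. Hence $\gamma_1,\rho_2\in\cY$ there.

\emph{Part (ii) for $G^s$.} Let $\rho\in G^s(\Omega)$ be positive. We already know that $v$ is smooth. So Section 2 applies with $p=4$, and $F$ and $a\mapsto y(a)$ are smooth. Take $\phi_a(x)=x+\chi(x)a$. Then $\partial_{a_i}\varphi_a=\chi\,(\partial_iF)\circ\phi_a$, and \eqref{logs} and \eqref{ST} turn this into
\begin{equation}\label{closed}
\partial_{a_i}\varphi_a=\frac\chi2\left((\partial_i\log\rho)\circ\phi_a-\frac{\partial_i^a\mathcal S(a,y(a))}{\mathcal S(a,y(a))}\right).
\end{equation}
Regard the right side as a function of $(a,y)$ with values in $W^{1,p}_K$. Its first term depends only on $a$, and is smooth and of type $s$ because $\log\rho\in G^s$. Its second term is analytic near $(0,y(0))$, because $\mathcal S$ is analytic with values in $W^{2,p}$ and $\mathcal S(0,y(0))=\sigma>0$ near $K$.

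Thus \eqref{ode} and \eqref{closed} form a closed system for $y(a)$, to which Lemma~\ref{cauchy} applies. It follows that $a\mapsto\varphi_a$ is of type $s$ at $0$. Hence $F\in G^s(\omega')$, and
\[
v=\Delta F+|\nabla F|^2\in G^s(\omega').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The potential \eqref{mol} lies in $W^{-1,p}_\loc$ for all $p<\infty$. By Theorem~\ref{main}(i), $\rho$ lies in $W^{1,p}_\loc$ for all $p<\infty$ and is analytic away from the nuclei. Theorem~\ref{main}(ii), applied to the second operator, gives the analyticity of $\tilde v$. Theorem~\ref{structure}, applied to both operators, gives $\tilde v-v\in W^{1,p}_\loc(\Omega)$ for all $p<\infty$.
\end{proof}

\section{The proof of Proposition~\ref{sharp}}

(a) We use cylindrical coordinates $(t,\vartheta,z)$, where $t$ is the distance to the axis. Let $\beta=\sqrt{10}-1$, so that $2<\beta<3$ and $\beta(\beta+2)=9$. Choose $G\in C^\infty(0,\infty)$ with $G=t^\beta$ for $t\le1$ and $G=0$ for $t\ge2$. Put
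\[
\Theta=\vartheta+\epsilon G(t)\sin3\vartheta,
\]
with $\epsilon>0$ so small that $\partial_\vartheta\Theta\ge1/2$. In the punctured plane,
\[
Q:=\dv(t^2\nabla\Theta)=\epsilon\big(t^{-1}(t^3G')'-9G\big)\sin3\vartheta
\]
vanishes unless $1<t<2$.

We now solve $\dv(t^2e^g\nabla\Theta)=0$ for $g$. The characteristic equations are
\[
\frac{dt}{d\vartheta}=\frac{t^2\partial_t\Theta}{\partial_\vartheta\Theta},\qquad
\frac{dg}{d\vartheta}=-\frac Q{\partial_\vartheta\Theta},
\]
and we prescribe $g=0$ at $\vartheta=0$. Since $|dt/d\vartheta|\le Ct$, the solutions exist for all $\vartheta$. Both right sides are odd and $2\pi$-periodic in $\vartheta$. So the solutions are even, agree at $\vartheta=\pm\pi$, and are therefore periodic. This defines a smooth function $g$ on the punctured plane, which vanishes for small $t$ and for $t\ge2$.

Let $\eta(t)>0$ be smooth, equal to $1$ for $t\le2$ and to $e^{-t}$ for large $t$. Put
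\[
U=t\,e^{g/2}\eta(t),\qquad\psi=\frac{Ue^{i\Theta}}{\cosh z}.
\]
Since $\Theta=\vartheta$ for $t\ge2$, we still have $\dv(U^2\nabla\Theta)=0$. Therefore $\Delta\psi=v\psi$ with the real potential
\[
v=\frac{\Delta U}U-|\nabla\Theta|^2+1-\frac2{\cosh^2z}.
\]
Near the axis $\psi=te^{i\vartheta}\exp(i\epsilon t^\beta\sin3\vartheta)/\cosh z$ is $C^2$, and
\[
\rho=\frac{t^2}{\cosh^2z},\qquad
v=1-\frac2{\cosh^2z}-6\epsilon\,t^{\beta-2}\cos3\vartheta+O(t^{2\beta-2}).
\]
Thus $v$ is bounded on $\R^3$, and $\psi\in W^{2,2}(\R^3)$ is an eigenfunction with $E=0$. Near the origin $\rho$ is analytic, while $v$ is not Lipschitz because $0<\beta-2<1$.

(b) Let $g_0,g_1$ be the two lowest normalized real eigenfunctions of $-d^2/dt^2+t^2+w$, with eigenvalues $E_0<E_1$. The state in question is the Slater determinant of $g_0$ and $g_1$, each multiplied by the ground state of the harmonic oscillator in the other two coordinates. Its density is $\varrho=g_0^2+g_1^2>0$ times a Gaussian.

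The Wronskian $I=g_0g_1'-g_0'g_1$ satisfies
\begin{equation}\label{wr}
I'=(E_0-E_1)g_0g_1,\qquad(g_1/g_0)'=I/g_0^2 .
\end{equation}
It has no zeros, since $I(\pm\infty)=0$, $g_0$ has no zero, and $g_1$ has exactly one. Writing $(g_0,g_1)$ in polar coordinates, we find
\begin{equation}\label{muex}
\mu=\frac{I^2}{\varrho^2}-\frac{E_0+E_1(g_1/g_0)^2}{1+(g_1/g_0)^2}-2 .
\end{equation}

Suppose that $\mu\in W^{m,p}_\loc$. Since $w$ is bounded, $\varrho\in W^{2,p}_\loc$. Assume that $\varrho\in W^{j,p}_\loc$ with $2\le j<m$. Theorem~\ref{main}(ii) gives $w\in W^{j-2,p}_\loc$, so $g_0,g_1\in W^{j,p}_\loc$. By \eqref{wr}, both $I$ and $g_1/g_0$ lie in $W^{j+1,p}_\loc$. By \eqref{muex}, so does $\varrho$. Induction gives $\rho\in W^{m,p}_\loc$. \qed

\end{document}
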